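\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}

\title{Smoothed Exponential Lower Bounds for Better-Response Dynamics\\ in Coordination and Congestion Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Smoothed analysis explains the fast convergence of better-response dynamics in network coordination games with a constant number $k$ of strategies, but the known bounds for arbitrary graphs have $k$ in the exponent. First, we show that this is unavoidable. There are games with $\poly(k)$ players in which, after every payoff entry is perturbed, there is with high probability a profile from which \emph{every} better-response sequence takes $2^{\Omega(k)}$ steps. For these dynamics on arbitrary graphs, this answers a question of Boodaghians, Kulkarni and Mehta in the negative, and it matches their exponent up to polylogarithmic factors.

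Second, we show that a smoothed lower bound does not need an adversary who sees the noise. In $N$-player coordination games with two strategies and three-way interactions, the greedy, round-robin and random pivot rules can all take $2^{N^{\Omega(1)}}$ steps from a \emph{uniformly random} profile, under any perturbation of small inverse-polynomial size. The same holds for congestion games and for FLIP on weighted Max-3SAT. Three is the smallest arity for which this can happen.

A long run needs exponentially precise cancellations in the noise, and no polynomial-time method for finding them is known. For the second result we make the dynamics find them. The game measures its own perturbation, cancels it, and uses the running time it has gained to measure it more precisely.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In a potential game, selfish improvement is an algorithm. If players who can gain by deviating do so one at a time, they reach a pure Nash equilibrium (PNE). In the worst case this takes exponentially many steps, and finding a PNE is PLS-complete both for congestion games \cite{FPT04} and for network coordination games \cite{CD11}. The slow instances have payoffs that are tuned to exponential precision, so one may hope that a little noise destroys them.

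Boodaghians, Kulkarni and Mehta \cite{BKM} confirmed this hope for network coordination games with few strategies. Suppose there are $N$ players with $k$ strategies each, and the payoffs are independent with density at most $\phi$. They showed that with high probability every better-response sequence, from every profile, has length at most
\begin{equation}\label{eq:bkm}
\phi\,(Nk)^{O(k\log(Nk))}
\end{equation}
on an arbitrary graph, and at most $(Nk\phi)^{O(k)}$ on a complete graph. They left open the case where $k$ is part of the input, and suggested that $k$ might be removed from the exponent. They also named congestion games as a next target. We study two questions.

\paragraph{Question 1.} Does smoothed quasi-polynomial convergence survive when $k$ grows?

\paragraph{Question 2.} Where smoothed bounds fail, do they fail for the dynamics as they are actually run, from a random profile and with a standard pivot rule?

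\paragraph{Smoothed Analysis.} In the framework of Spielman and Teng \cite{ST04}, an adversary chooses the instance before it is perturbed. Upper bounds such as \eqref{eq:bkm} allow the adversary to choose the starting point and the pivot rule \emph{after} seeing the noise. A lower bound in this setting shows that such upper bounds cannot be improved. It need not show that any actual implementation is slow.

The gap between the two statements is substantial. The potential has polynomial range, so a run of $T$ moves contains a move that gains at most $\poly(N)/T$. This gain is a signed sum of perturbed payoffs. An exponentially long run therefore exhibits an exponentially good solution to a random number partitioning problem. Such solutions exist \cite{Lue98}. However, the best known polynomial-time algorithm reaches only quasi-polynomial precision \cite{KK82}, and this is close to optimal under lattice assumptions \cite{VV25}. An adversary who sees the noise can put a solution into the starting point or into the choice of moves. With a random start and a standard pivot rule, neither is possible.

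\paragraph{Summary of Our Results.} We answer Question 1 negatively in the model of \cite{BKM}, where all $k^2$ entries on every edge are perturbed. There are games with at most $k^7$ players in which, with high probability, some profile forces $2^{\Omega(k)}$ steps under \emph{every} pivot rule (Theorem~\ref{thm:many}). So the exponent in \eqref{eq:bkm} is correct up to a factor $O(\log^2N)$.

We answer Question 2 positively for games with two strategies per player in which each payoff table involves at most three players. From a uniformly random profile, the greedy, round-robin and random rules take $2^{N^{\Omega(1)}}$ steps with high probability (Theorem~\ref{thm:random}). The same holds for congestion games and weighted Max-3SAT (Corollary~\ref{cor:models}). To our knowledge, this is the first superpolynomial smoothed lower bound for these problems in which the start is independent of the noise and the pivot rule is a standard one. With two strategies and pairwise interactions the dynamics are always quasi-polynomial \cite{BKM,CGVYZ20}, so the arity is optimal.

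\subsection{Smoothed Lower Bounds: Challenges and Techniques}

\begin{itemize}
\item \textbf{Tuning pairwise payoffs.} Players who never move can give their neighbor almost any payoff for each of its strategies, through a random subset sum. They cannot alter the noise between two moving players. We handle that noise by replacing each move with a long route on which two players advance alternately. The route has exponentially many variants, and one of them divides the total gain between the two players with exponential precision.
\item \textbf{Finding cancellations without an adversary.} A subgame whose payoffs are calibrated to precision $\delta$ can run for about $1/\delta$ steps. That is enough time for a brute-force search which calibrates it to precision $\delta/2$. We repeat this polynomially many times.
\item \textbf{Measuring the noise.} The search cannot try candidates on the actual payoffs, because each trial could use up an inverse-polynomial amount of potential. It must work on numerical estimates of the noise, and these must come from observing whether a player chooses to move. We obtain estimates that are more accurate than the equipment used to produce them, by averaging many such observations.
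\end{itemize}

\subsection{Related Work}

The closest earlier work is that of Michel and Scott \cite{MS24}. They proved that 3-FLIP for smoothed Max-Cut has executions of length $2^{\Omega(\sqrt N)}$, even from a random cut. In their proof the choice of moves supplies the subset-sum solutions. They note that most implementations would not follow these executions, and they ask about the greedy rule. The idea of tuning gains by random subset sums comes from their paper and rests on Lueker's work \cite{Lue98}. Our Lemma~\ref{lem:gauss} is a variant of the multidimensional subset-sum theorem of Becchetti et al.\ \cite{Bec22}, also proved by a second-moment argument. Christ and Yannakakis \cite{CY23} proved smoothed lower bounds for policy iteration, where the values are not linear in the perturbed parameters. Our measurement procedure borrows dithering and self-calibration from analog-to-digital conversion.

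\paragraph{Smoothed upper bounds.} FLIP for Max-Cut is quasi-polynomial on arbitrary graphs \cite{ER17,CGVYZ20} and polynomial on complete graphs \cite{ABPW17,BCC}. On complete graphs, 2-FLIP is quasi-polynomial \cite{CGVY24}, and the same paper lists FLIP for Max-3SAT as open. Giannakopoulos, Grosz and Melissourgos \cite{GGM} proved polynomial bounds for network coordination games of constant degree with any $k$. They did the same for congestion games in which a deviation changes a bounded number of resources. Our instances have polynomially large degree.

\paragraph{Worst-case analysis.} Simulating a computation by local search goes back to the theory of PLS-completeness \cite{SY91}. We need a simulation whose weights are proportional to the running time, up to a polynomial factor, and we give one in Appendix~\ref{sec:programs}. Max-Cut instances of degree four on which every pivot rule is slow were found by Monien and Tscheuschner \cite{MT10} and simplified in \cite{MS24}.

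\section{Game Model and Smoothed Analysis}

\paragraph{Notation:} Logarithms are binary. For a multilinear polynomial $\Psi$ in $0/1$ variables, $\|\Psi\|$ is the sum of the absolute values of its coefficients.

\subsection{Better Responses in Coordination Games}

A \emph{network coordination game} consists of a graph on the players and a $k\times k$ matrix $A_{uv}$ for each edge. In the profile $\sigma$, both endpoints of $uv$ receive $A_{uv}(\sigma_u,\sigma_v)$. The \emph{gain} of a move is the change in the mover's total payoff. It equals the change in the potential $\sum_{uv}A_{uv}(\sigma_u,\sigma_v)$. A \emph{better-response sequence} is a sequence of moves with positive gain. It is \emph{maximal} if it ends at a PNE.

A \emph{three-way coordination game} has strategies $\{0,1\}$ and a hypergraph $\cH$ with hyperedges of size at most three. Each hyperedge has a table of payoffs, shared by its members. The potential is a multilinear polynomial \emph{supported on} $\cH$, meaning that each monomial is contained in a hyperedge. Every such polynomial is the potential of a game on $\cH$.

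\subsection{Smoothed Instances and Pivot Rules}

In a \emph{smoothed instance}, the numerical parameters are independent, lie in $[-1,1]$, and have density at most $\phi$. For coordination games the parameters are all entries of all tables. For congestion games they are the delays of each resource at each load that can occur. For Max-3SAT they are the clause weights.

\begin{defn}[Pivot rules for two strategies]
The \emph{greedy} rule moves a player with the largest gain. The \emph{random} rule moves a uniformly random player among those with positive gain. A rule is \emph{$b$-fair} if no player ever keeps a positive gain, without moving, while some other single player moves $b$ times.
\end{defn}

Round robin is $b$-fair for every $b\ge3$, even if an adversary chooses a new order in every pass.

\section{Overview of Our Results and Techniques}

\subsection{Smoothed Exponential Complexity with Many Strategies}

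\begin{thm}\label{thm:many}
There is a constant $c>0$ such that, for every sufficiently large $k$, there is a network coordination game with $k$ strategies, at most $k^7$ players and payoffs in $[-\frac12,0]$ that has the following property. Let $0<\kappa\le k^{-3}$, and add an independent $\mathcal N(0,\kappa^2)$ variable to every entry of every matrix. With probability at least $1-2^{-k}$, there is a profile from which every maximal better-response sequence has at least $2^{ck}$ moves.

The same holds if each noise variable is conditioned to lie in $[-k\kappa,k\kappa]$. This gives a smoothed instance with $\phi=1/\kappa$.
\end{thm}

We may add isolated players. So for large $k\le N^{1/7}$ and $k^3\le\phi\le\poly(N)$, the logarithm of the smoothed running time lies between $\Omega(k)$ and $O(k\log^2N)$. The running time is superpolynomial as soon as $k=\omega(\log N)$, and it can be $2^{\Omega(N^{1/7})}$.

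The proof, in Appendix~\ref{sec:many}, simulates a slow Max-Cut instance inside the perturbed game. There is a player for each vertex, and a player for each edge that records the sides of its two endpoints. A flip becomes a route of $O(k)$ moves. Large penalties keep the players on the routes. Two applications of one subset-sum lemma make every forward move improving.

\subsection{Smoothed Exponential Complexity from a Random Start}

\begin{thm}\label{thm:random}
There is a constant $C$ such that, for every sufficiently large $b$, there is a hypergraph $\cH$ on at most $b^C$ players, with hyperedges of size at most three, that has the following property. Let $\Xi$ be any random polynomial supported on $\cH$ with $\|\Xi\|\le b^{-C}$. Then there is a fixed polynomial $\Psi$ supported on $\cH$, with $\|\Psi\|\le1$, such that with probability $1-2^{-\Omega(b)}$ the better-response dynamics for the potential $\Psi+\Xi$, started at an independent uniformly random profile, make at least $2^b$ moves. This holds for the greedy rule, the random rule, and all $b$-fair rules.
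\end{thm}

The polynomial $\Psi$ may depend on the distribution of $\Xi$, but not on its value.

\begin{cor}\label{cor:models}
Each of the following problems has instances of size $N$, smoothed by independent uniform or Gaussian noise of width $1/\poly(N)$, on which greedy, round-robin and random local search from a uniformly random start take $2^{N^{\Omega(1)}}$ steps with high probability:
\begin{enumerate}
\item[(i)] three-way coordination games;
\item[(ii)] weighted Max-3SAT with single flips;
\item[(iii)] congestion games with two strategies per player, positive increasing delays, and at most three potential users of each resource.
\end{enumerate}
\end{cor}

The game has two parts. The \emph{controller} runs a fixed polynomial-time algorithm, and its payoffs are so large that the noise does not affect it. The \emph{analog players} have small payoffs, which the controller adjusts by switching \emph{calibrators} on and off. The controller can test whether an analog player wants to move. If it can adjust the analog payoffs to within $\delta$, it can also make the analog players run any computation of length $1/(\delta\,\poly(b))$.

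Suppose the controller knows the values of a fresh supply of calibrators to within $\delta$. The noise has size at most $\nu$, so combinations of calibrators with prescribed small values can be found in time $\poly(b)\,\nu/\delta$. For $\nu$ a small enough inverse polynomial, the analog players can do this search. From these combinations the controller builds a meter, and measures the next supply to within $\delta/2$. After $b$ rounds the analog players can count to $2^b$. The proof is in Appendices~\ref{sec:programs} and~\ref{sec:random}.

\subsection{What Remains Open}

Both theorems concern the dynamics, and neither says that other algorithms cannot find a PNE quickly. They use incomplete graphs and polynomially large $\phi$, and we have not optimized the exponents. The starting profile in Theorem~\ref{thm:many} depends on the noise. We do not know whether it can be made random, because a neighbor of a $k$-strategy player affects all $k$ payoffs at once and the search becomes $k$-dimensional. We also do not know whether Theorem~\ref{thm:random} holds for every pivot rule.

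\appendix

\section{Smoothed Lower Bound for Network Coordination Games}\label{sec:many}

In this section we prove Theorem~\ref{thm:many}. We use one published construction and one probability bound.

\begin{fact}[{\cite[Section 2]{MS24}}]\label{fact:ms}
For every sufficiently large $b$ there is a connected graph $H$ with $8b+4$ vertices, maximum degree four, and integer edge weights $w_e$ with $|w_e|\le W:=2\cdot8^{b+1}$, together with a cut from which every improving flip sequence that ends in a local maximum has length at least $2^b$.
\end{fact}

\begin{lem}\label{lem:gauss}
Let $Z_1,\dots,Z_M$ be independent standard Gaussian vectors in $\R^d$. Let $Q$ be a set of Gaussian measure $p>0$ inside the ball of radius $R$ about the origin. Then
\[
\Pr\Big[M^{-1/2}\textstyle\sum_i s_iZ_i\notin Q\text{ for all }s\in\{\pm1\}^M\Big]\le \dfrac{4(d+R^4)}{M}+\dfrac{2e^{-M/8}}{p}.
\]
\end{lem}
\begin{proof}
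We may assume $4(d+R^4)\le M$. Let $X$ count the sign vectors whose sum lies in $Q$. The sums for $s$ and $s'$ are standard Gaussian vectors with correlation $\rho=\langle s,s'\rangle/M$. For $|\rho|\le\frac12$, the ratio of their joint density to the product density at $(x,y)\in Q^2$ is
\[
(1-\rho^2)^{-d/2}\exp\Big(\frac{\rho\langle x,y\rangle-\rho^2(|x|^2+|y|^2)/2}{1-\rho^2}\Big)\le e^{d\rho^2}\exp\Big(\frac{\rho\langle x,y\rangle}{1-\rho^2}\Big).
\]
Averaged over $\rho$ and $-\rho$, this is at most $e^{d\rho^2}\cosh(4\rho R^2/3)\le e^{(d+R^4)\rho^2}$. For $|\rho|>\frac12$, bound the probability that both sums lie in $Q$ by $p$.

For uniformly random $s,s'$, the variable $\rho$ is symmetric and subgaussian with variance proxy $1/M$. Hence
\[
\frac{\E X^2}{(\E X)^2}\le\Big(1-\frac{2(d+R^4)}M\Big)^{-1/2}+\frac{2e^{-M/8}}p .
\]
Now use $\Pr[X=0]\le \E X^2/(\E X)^2-1$, and $(1-x)^{-1/2}\le1+x$ for $0\le x\le\frac12$.
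\end{proof}

\subsection{The Game}

Let $m=\lfloor k/130\rfloor$ and $b=\lfloor c'm\rfloor$, where $c'>0$ is a small absolute constant. Take $H$ from Fact~\ref{fact:ms}.

\paragraph{Core players.} There is a player for each vertex $v$ of $H$, and a player called a \emph{link} for each edge $e=uv$. The players $u,v,e$ are pairwise adjacent. A vertex has \emph{rest strategies} $0$ and $1$. A link has four rest strategies, which are the pairs of values of its endpoints. A cut $x$ defines the profile in which $v$ plays $x_v$ and $uv$ plays $(x_u,x_v)$.

\paragraph{Routes.} A \emph{type} is a vertex $v$ together with values for $v$ and its neighbors at which flipping $v$ improves the cut. The values of the neighbors determine the type, so $v$ has at most $16$ types. Let $e_1,\dots,e_d$ be the links at $v$. The \emph{route} of a type is the following sequence of $2dm+1$ moves:
\[
v\to z_1,\quad\text{link move }1,\quad v\to z_2,\quad\text{link move }2,\quad\dots,\quad v\to z_{dm},\quad\text{link move }dm,\quad v\to1-x_v .
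\]
Link moves $(i-1)m+1,\dots,im$ are made by $e_i$. They take it from its old rest strategy, through $m-1$ further strategies, to its new rest strategy. The neighbors of $v$ stay at rest. Each $z_j$ comes in two \emph{versions}, $z_j^+$ and $z_j^-$. All intermediate strategies are \emph{private} to the type. No player needs more than $128m+2\le k$ strategies, and we pad the number to $k$.

A pair of strategies of adjacent core players is \emph{compatible} if it occurs in the profile of a cut, or along a route with some choice of versions. Compatible pairs have base payoff $0$. All other pairs have base payoff $-\frac12$.

\paragraph{Tuners.} Each core player has $M=k^5$ further neighbors called \emph{tuners}, with base payoffs $0$ on these edges. Each tuner has one other neighbor, its own \emph{anchor}. A tuner and its anchor receive $0$ if they play the same strategy, and $-\frac12$ otherwise. For small $c'$ there are at most $k/3$ core players, and so at most $k^6$ players in all.

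\subsection{Tuning the Payoffs}

Write $\xi$ for the noise. Put $\eps=\kappa/(20mW)$ and $\lambda=20m\eps$. Except with probability $o(1)$, every noise entry has absolute value at most $k\kappa$. We include this in the event that we are constructing.

We first ignore the tuners and give each core player $a$ an extra payoff $\theta_a(i)$ for playing strategy $i$. Once a version of each $z_j$ has been chosen, the other versions and the padding strategies are called \emph{unused}.

\begin{lem}\label{lem:theta}
With probability at least $3/4$ over the noise between core players, there is a choice of versions and of $\theta$ such that every move of every route gains at least $\eps$. Moreover, $\theta_a(i)=-3k^2\kappa$ for unused strategies and $|\theta_a(i)|\le k^2\kappa$ for all others.
\end{lem}
\begin{proof}
Put $\theta_v(0)=\theta_v(1)=0$. For the rest strategy $y=(x_u,x_v)$ of $e=uv$, put
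\[
\theta_e(y)=\lambda w_e\,[x_u\ne x_v]-\xi_{ue}(x_u,y)-\xi_{ve}(x_v,y)-\xi_{uv}(x_u,x_v).
\]
The potential at the profile of a cut is then $\lambda$ times the weight of the cut. So the total gain along a route lies between $\lambda$ and $4\lambda W=4\kappa$.

Fix a type at $v$ and a link $e=uv$. Suppose $e$ passes through $y_0,\dots,y_m$, and number the corresponding strategies of $v$ as $z_1,\dots,z_m$. The total gain of the $m$ moves of $e$ is
\[
G=\theta_e(y_m)-\theta_e(y_0)+\xi_{ue}(x_u,y_m)-\xi_{ue}(x_u,y_0)+\sum_{j=1}^m X_j^{s_j},
\]
where $s_j$ is the version of $z_j$ and $X_j^\pm=\xi_{ve}(z_j^\pm,y_j)-\xi_{ve}(z_j^\pm,y_{j-1})$. The $X_j^\pm$ are independent $\mathcal N(0,2\kappa^2)$ variables, and they are independent of the other terms. Hence $G=Y+\sum_js_jZ_j$, where the $Z_j=(X_j^+-X_j^-)/2$ are independent $\mathcal N(0,\kappa^2)$ variables. The variable $Y$ is independent of them and is Gaussian, with $|\E Y|\le\kappa$ and variance $(m+4)\kappa^2$.

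We want $G\in[m\eps,2m\eps]$. Condition on $Y$ and apply Lemma~\ref{lem:gauss} with $d=1$, $M=m$ and $R=|Y|/(\kappa\sqrt m)+1$. We have $\E R^4=O(1)$ and $\Pr[R^2>m/16]=e^{-\Omega(m)}$. When $R^2\le m/16$, we have $1/p=O(m8^be^{m/32})$. For $c'\le1/100$, the failure probability is therefore $O(1/m)$, with an absolute implied constant. There are at most $64(8b+4)$ pairs of a type and a link, and they involve disjoint sets of versions. For small $c'$, all of them succeed with probability at least $4/5$.

Choose $\theta_e$ on the private strategies so that each of the $m$ moves of $e$ gains $G/m\ge\eps$. The links on a route gain at most $8m\eps$ in total. So the at most $5m$ moves of $v$ gain at least $12m\eps$ in total. Choose $\theta_v$ on the private strategies to divide this amount equally.

A core player has at most eight core neighbors. So each of its moves along a route changes its value of $\theta$ by at most $17k\kappa$. At rest strategies $|\theta|\le4k\kappa$, and a player has at most $4m$ private strategies on a route. This gives the bound $k^2\kappa$.
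\end{proof}

\begin{lem}\label{lem:tuners}
Fix $\theta$ with all entries at most $3k^2\kappa$ in absolute value. With probability $1-o(1)$ over the noise on the edges to the tuners, the tuners can be assigned strategies such that each core player $a$ receives $\theta_a(i)\pm\eps/3$ from its tuners when it plays $i$, for every $i$.
\end{lem}
\begin{proof}
Fix $a$, and use only two strategies of each tuner $t$. Write the corresponding payoff vectors for $a$ as $C_t+Z_t$ and $C_t-Z_t$. The $C_t$ and $Z_t$ are independent $\mathcal N(0,\frac12\kappa^2I_k)$ vectors. We need $\sum_ts_tZ_t$ to lie in the cube of side $2\eps/3$ centered at $\theta_a-\sum_tC_t$.

Condition on the $C_t$ and divide by $\kappa\sqrt{M/2}$. Except with probability $e^{-\Omega(k)}$, the cube lies in a ball of radius $O(\sqrt k)$. Its side is $2^{-O(k)}$, so its Gaussian measure is $2^{-O(k^2)}$. Lemma~\ref{lem:gauss} bounds the failure probability by $O(k^{-3})$. Take a union bound over $a$.
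\end{proof}

\subsection{The Dynamics}

Suppose both lemmas succeed. Start with the tuners as in Lemma~\ref{lem:tuners}, the anchors agreeing with them, and the core at the cut from Fact~\ref{fact:ms}. Tuners and anchors never move, since a move would lose at least $\frac12-4k\kappa$.

Call a core profile \emph{regular} if it comes from a cut by advancing some pairwise non-adjacent vertices part of the way along their routes, using the chosen versions. These vertices are \emph{active}.

\begin{lem}\label{lem:regular}
At a regular profile, the improving moves are exactly the next move on the route of each active vertex, and the first move on the route of each inactive vertex that has an improving flip and no active neighbor.
\end{lem}
\begin{proof}
In a regular profile all adjacent core pairs are compatible. A move to an unused strategy gains at most $-2k^2\kappa+16k\kappa+\eps<0$. A move to a used strategy that creates an incompatible pair gains at most $-\frac12+2k^2\kappa+16k\kappa+\eps<0$. We show that every other move is a forward or backward step on a route. The construction gives three facts.
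\begin{enumerate}
\item[(a)] Private strategies of adjacent vertices are incompatible.
\item[(b)] The rest strategy $x_v$ is compatible with a strategy of $uv$ only if that strategy is a rest pair recording $x_v$, or is private to a type at $u$ in which $v$ has value $x_v$.
\item[(c)] The strategy $z_j^\pm$ is compatible with exactly two tuples of strategies of the links at $v$, namely those just before and just after link move $j$.
\end{enumerate}
By (b), a link whose endpoints are both at rest cannot move. By (c), a link with an active endpoint can only step along that endpoint's route. By (a) and (b), a vertex with an active neighbor cannot move.

Finally, let $v$ have no active neighbor. The tuple of strategies of its links occurs on at most one route of $v$, because a private strategy identifies the type, and a tuple of rest pairs identifies the values of the neighbors. It occurs at only one stage of that route. If it is the tuple after $j$ link moves, then by (b) and (c) the vertex $v$ can play only versions of $z_j$ and $z_{j+1}$. Here $z_0$ and $z_{dm+1}$ denote the old and new rest strategies. If the tuple is on no route, then $v$ cannot move.

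The gain of a step depends only on the mover's neighbors, and the route specifies their strategies. So a forward step gains at least $\eps-2\eps/3>0$, and a backward step loses at least as much.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
By Lemma~\ref{lem:regular}, a better-response sequence stays regular, and the routes that it completes form an improving flip sequence in $H$. It can stop only when no vertex is active and the cut is a local maximum. By Fact~\ref{fact:ms}, this takes at least $2^b=2^{\Omega(k)}$ moves.

The event we used has probability at least $\frac12$. It includes the bound $k\kappa$ on the noise, so conditioning on that bound only increases its probability. Take $k$ disjoint copies of the game. With probability at least $1-2^{-k}$ the event holds in some copy, and a maximal sequence in the union restricts to a maximal sequence in that copy.
\end{proof}

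\section{Running Programs by Better Responses}\label{sec:programs}

In this section we translate programs into quadratic potentials. There is no noise here.

\begin{defn}[Program]
A \emph{program} has a \emph{control slot}, whose values are called nodes, and binary slots called \emph{registers}. A \emph{place} is a slot together with a value. An \emph{instruction} has the form: if the control is at $q$ and register $r$ holds $a$, then move the control to $q'\ne q$ and set $r$ to $1-a$. It has two \emph{input} places and two \emph{output} places.

An instruction may also have a \emph{guard} $u=a$, where $u$ is a variable outside the program. At most one instruction is enabled at any time. Each place $p$ has an integer \emph{energy} $w_p$. The total energy of the outputs of each instruction must exceed that of its inputs by at least $8$.
\end{defn}

A register can be tested by flipping it twice, and written by flipping it once or twice. Thus any Boolean circuit can be evaluated by an acyclic program of proportional size. An acyclic program has valid energies: give the $i$th node in a topological order energy $8i$, and give the registers energy $0$. A node with a single guard makes the program \emph{wait} until the guard holds. A node with two opposite guards \emph{reads} $u$.

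We use a $0/1$ variable for each place, and two variables $z_\rho,z'_\rho$ for each instruction $\rho$. A state of the program is encoded by setting its places to $1$ and all other variables to $0$.

\begin{lem}\label{lem:compile}
For every program there is a quadratic polynomial $\Phi$ with integer coefficients, bounded by the largest absolute energy times a polynomial in the size of the program, that has the following properties. Start at the encoding of a state, and suppose that a guard variable does not change while a variable $z_\rho$ guarded by it equals $1$.
\begin{enumerate}
\item[(i)] Every improving sequence executes the program, and each instruction flips each of its four places once. An improving flip of a program variable exists unless the program has halted or is waiting.
\item[(ii)] At every point reached, every flip of a program variable changes $\Phi$ by a nonzero integer.
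\item[(iii)] While $z_\rho=1$, flipping the guard variable of $\rho$ would decrease $\Phi$ by at least $1$. A guard variable occurs in $\Phi$ only in products with such variables $z_\rho$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $n_s$ be the sum of the place variables of slot $s$. Let $X$ count the following \emph{conflicts}, each between two conditions that hold at once:
\begin{itemize}
\item two variables of different instructions are $1$;
\item $z_\rho=1$, and a place in a slot of $\rho$ other than an input is $1$;
\item $z'_\rho=1$, and a place in a slot of $\rho$ other than an output is $1$;
\item $z_\rho=1$, and the guard of $\rho$ fails.
\end{itemize}
Write $w_\rho$ for the total energy of the inputs of $\rho$, and define
\begin{align*}
V&=\sum_s(1-n_s)^2-\sum_\rho(z_\rho+z'_\rho)\sum_{s\in\rho}(1-n_s)+2\sum_\rho z_\rho z'_\rho+3X,\\
E&=\sum_pw_p\,p+\sum_\rho z_\rho\Big(1+\sum_{p\in \mathrm{in}(\rho)}(w_p+1)(1-p)\Big)\\
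&\qquad+\sum_\rho z'_\rho\Big(w_\rho+5+\sum_{p\in\mathrm{out}(\rho)}(1-w_p)p\Big)-\sum_\rho(w_\rho+4)z_\rho z'_\rho .
\end{align*}
Put $\Phi=E-\Lambda V$, where $\Lambda=1+2\|E\|$.

An enabled instruction is executed in eight flips:
\[
z_\rho\text{ on},\quad\text{both inputs off},\quad z'_\rho\text{ on},\quad z_\rho\text{ off},\quad\text{both outputs on},\quad z'_\rho\text{ off}.
\]
The two inputs may be taken in either order, and so may the two outputs. Substitution shows that $V=0$ throughout. Each of the first seven flips raises $E$ by $1$. The last raises it by at least $1$, by the condition on energies. The reverse flips therefore lower $\Phi$ by at least $1$.

Every other flip makes $V\ge1$, and hence lowers $\Phi$ by at least $1$. We check the cases.
\begin{itemize}
\item Flipping a place in a slot not involved in a running instruction makes the term of that slot equal to $1$.
\item If no instruction is running, switching on $z_\rho$ creates a conflict unless $\rho$ is enabled. Switching on $z'_\rho$ creates one unless both outputs are present, and then it is a reverse flip.
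\item If an instruction is running, switching on a variable of another instruction adds at least $3-2=1$ to $V$.
\item Suppose $z_\rho=1$ and $z'_\rho=0$. A slot of $\rho$ contributes $n_s(n_s-1)\ge0$. Switching on a non-input place of such a slot creates a conflict. Switching on $z'_\rho$ while an input remains gives $V\ge4$. Switching off $z_\rho$ while a slot is empty gives $V\ge1$. The case $z_\rho=0$, $z'_\rho=1$ is symmetric, with outputs in place of inputs.
\item If $z_\rho=z'_\rho=1$, both slots of $\rho$ are empty, and switching on one of their places gives $V\ge1$.
\end{itemize}
This proves (i) and (ii). Part (iii) follows from the last kind of conflict.
\end{proof}

\begin{lem}\label{lem:loop}
Let $\mathcal C$ be a Boolean circuit with equally many inputs and outputs, and let $m\ge1$. There is a program of size $\poly(|\mathcal C|,m)$, with energies at most $\poly(|\mathcal C|,m)\,2^m$, that applies $\mathcal C$ to its data registers $2^m$ times and then enters a halting node. Its last instruction does not touch the data. For the empty circuit, the program has size $O(m)$ and flips one register $2^m$ times.
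\end{lem}
\begin{proof}
The body is a nonempty acyclic program that applies $\mathcal C$ once. It begins at a node of energy $0$ and ends at a node $q_0$ of energy $h$. We add an $m$-bit counter, initially zero, and nodes $q_1,\dots,q_m$. At $q_i$ with $i<m$, the program flips bit $i$. If that bit was $1$, it goes to $q_{i+1}$. Otherwise it returns to the beginning of the body. The node $q_m$ halts.

Let $h'=h+8m$. Give the place ``bit $i$ is $1$'' energy $h'2^i$, and give $q_i$ energy $h+h'(2^i-1)+8i$. A carry then gains $8$, and a return from $q_i$ gains $h'-h-8i\ge8$.
\end{proof}

\section{Smoothed Lower Bound from a Random Start}\label{sec:random}

In this section we prove Theorem~\ref{thm:random}. We construct a \emph{random} base potential on a fixed hypergraph, and show that it works with probability $1-2^{-\Omega(b)}$ against each \emph{fixed} small perturbation $\Xi$. Averaging then gives the theorem. Until Section~\ref{sec:reset}, the dynamics begin at a designated profile.

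Let $\nu=b^{-C_1}$ for a large constant $C_1$, and assume $\|\Xi\|\le\nu/20$. We rescale at the end. Throughout, $b$ is large in terms of $C_1$, and the exponents hidden in $\poly(b)$ do not depend on $C_1$.

\subsection{The Game}

The players are $n=\poly(b)$ \emph{analog players} $u_1,\dots,u_n$, a \emph{sentinel} $u_0$, and the variables of the \emph{controller}. The controller is an acyclic program of size $\poly(b)$ with guards on $u_0,\dots,u_n$. We identify a register with the variable of its place ``value $1$''. There are three kinds of small terms.
\begin{itemize}
\item A \emph{channel} is a set $\mu$ of one or two analog players. A \emph{calibrator} $c$ is a register assigned to one channel, with a \emph{base weight} $\beta_c\in[-8,8]$. It contributes $\beta_c\,c\prod_{u\in\mu}u$. Some base weights are fixed. The others are independent and uniform on specified intervals.
\item The sentinel contributes $\beta_0u_0$, with $\beta_0$ independent and uniform on $[\frac1{20},\frac1{10}]$.
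\item Each $u_i$, including $u_0$, has two \emph{clamp} registers $f_i^+,f_i^-$. They contribute $\lambda(f_i^+-f_i^-)u_i$.
\end{itemize}
Here $\lambda=\poly(b)$ is at least twice the sum of $1$ and the norm of the first two kinds of terms. So a clamped player moves to the prescribed value and stays there.

The base potential $\Psi_0$ is the sum of these terms and $\Gamma\Phi_{\rm ctrl}$. The polynomial $\Phi_{\rm ctrl}$ comes from Lemma~\ref{lem:compile}. The factor $\Gamma=\poly(b)$ is at least ten times the sum of $1$ and the norm of all the small terms. The hyperedges are the variable sets of all these terms.

By Lemma~\ref{lem:compile}, the controller executes its program correctly under every pivot rule, and a player that is being read does not move. Each move of the controller gains at least $0.9\Gamma$. Each move of another player gains at most $0.1\Gamma$.

Suppose an analog player $u$ is not clamped and is not being read. Its gain from moving from $0$ to $1$, called its \emph{field}, is
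\begin{equation}\label{eq:field}
F_u=h_u+\sum_{v}h_{uv}\,v+\sum_{c\text{ on }\{u\}}y_c\,c+\sum_v\sum_{c\text{ on }\{u,v\}}(y_c\,v+h_{cu})\,c .
\end{equation}
Here $v$ ranges over the other analog players. The numbers $h$ and $y_c-\beta_c$ are coefficients of $\Xi$. We call $y_c$ the \emph{value} of $c$, and write $y(S)=\sum_{c\in S}y_c$.

\paragraph{Units.} For each $i\ge2$ there is a \emph{standard} calibrator $s_i$ on the channel $\{u_1,u_i\}$, with base weight $1$. Scaling the potential does not change the dynamics, so in the analysis we divide it by $y_{s_2}$. This factor does not depend on the random weights. Afterwards $y_{s_2}=1$, every calibrator has $|y_c-\beta_c|\le\nu$, and $\sum|h|\le\nu$. A calibrator with a uniform base weight still has a uniform value. The lengths of all the intervals change by a common factor in $[0.99,1.01]$.

\begin{lem}[Comparison]\label{lem:compare}
There is a number $\theta\in[0,\frac15]$ with the following property. For any analog player $u$, and any setting of the calibrators and of the other analog players, the controller can test whether $F_u>\theta$, and whether $F_u<-\theta$. For fair rules and the random rule, $\theta=0$. For the greedy rule, $\theta$ is the gain of the unclamped sentinel. Under the random rule a test fails with probability at most $2^{-b}$. Otherwise the tests are almost surely correct.
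\end{lem}
\begin{proof}
The controller sets the calibrators, clamps the other analog players as required, and clamps the sentinel at $0$. It clamps $u$ at $0$ for the first test and at $1$ for the second. It waits until every player has its clamped value. It then unclamps $u$, flips a dummy register $b$ times, unclamps the sentinel, waits for $u_0=1$, and reads $u$. From the time $u$ is unclamped until it is read, its field is constant, so it moves at most once.

Under a $b$-fair rule, if $u$ has positive gain then it moves before the dummy flips end. Under the random rule, each time that $u$ or the dummy variable is chosen, it is $u$ with conditional probability at least $\frac12$. This gives the bound $2^{-b}$.

Under the greedy rule, the controller's moves take priority until it waits for the sentinel. At that point $u$ moves first if its gain exceeds $\theta$. Otherwise the sentinel moves, and the controller reads $u$ before $u$ can move. Ties have probability zero, because $\beta_0$ is continuous and independent of the finitely many possible fields.
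\end{proof}

From now on we describe the controller as an algorithm that uses these tests. The algorithm does not know $\theta$. A calibrator is off unless we say otherwise.

\subsection{Dials}

\begin{defn}
A \emph{dial of precision $\eta$} is a family of calibrators on one channel, together with a rule known to the controller. The rule assigns to each $t\in[-12,12]$ a subset $D(t)$ of the family with $|y(D(t))-t|\le\eta$. Different dials use disjoint families.
\end{defn}

\paragraph{Coarse readings.} Suppose $|F_u|\le10$ in some setting, and a dial on $\{u\}$ is available. Binary search over the multiples of $\eta$ finds $t$ with $F_u+y(D(t))\le\theta<F_u+y(D(t+\eta))$. Then
\begin{equation}\label{eq:coarse}
|F_u-\theta+t|\le2\eta .
\end{equation}
The other test similarly gives $t'$ with $|F_u+\theta+t'|\le2\eta$. So $-(t+t')/2$ is within $2\eta$ of $F_u$.

\begin{lem}[Running a program]\label{lem:run}
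Suppose every channel has a dial of precision $\eta$, and put $\tau=10n\eta$. Take a program from Lemma~\ref{lem:loop} whose polynomial $\Phi$ has at most $n$ variables and has coefficients at most $1/\tau$ in absolute value. Then the controller can make the analog players execute this program on any input, and can read the result. The controller itself uses $\poly(b)$ instructions.
\end{lem}
\begin{proof}
For each pair $u,v$, take coarse readings of $F_u$ at $v=0$ and at $v=1$, with the other analog players at $0$. This gives $h_{uv}$ to within $4\eta$. Set the dial on $\{u,v\}$ so that the coefficient of $uv$ is within $5\eta$ of $\tau$ times its coefficient in $\Phi$.

With these dials on, take a coarse reading of each $F_u$ with the other analog players at $0$. Set the dial on $\{u\}$ so that the coefficient of $u$ is within $3\eta$ of $\tau$ times its coefficient in $\Phi$. By \eqref{eq:field}, this affects no other field. Every field is now within $5n\eta=\tau/2$ of the corresponding field of $\tau\Phi$, at every assignment.

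The controller clamps the analog players at the initial state and waits for them. It then unclamps those that occur in $\Phi$, waits for the halting place to become $1$, and reads the data. By Lemma~\ref{lem:compile}(ii), a player that is neither clamped nor being read has an improving move exactly when it has one for $\Phi$. The remaining clamps, and the reads, only delay moves. So the program is executed correctly.
\end{proof}

Once the result has been read, further moves of analog players do not matter. Every later operation begins by clamping all of them.

\paragraph{Levels.} The non-standard calibrators are divided into levels $j=0,\dots,b$. Put
\[
\delta_j=2\nu\,2^{-j},\qquad \eta_j=b^3\delta_j,
\]
and note that $\delta_j\ge2^{-2b}$. At the start of level $j$, the controller will hold an estimate $\hat y_c$ with $|\hat y_c-y_c|\le\delta_j$ for every calibrator of that level. At level $0$ the estimates are the base weights, rounded to multiples of $\nu$. They are stored in the controller's registers in the designated initial profile.

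\begin{lem}[Building dials]\label{lem:dials}
Suppose the controller has the estimates for level $j$ and, if $j\ge1$, the dials of level $j-1$. Outside an event of probability $2^{-\Omega(b)}$, it can build $7b$ dials of precision $\eta_j$ on every channel from $\poly(b)$ calibrators of level $j$.
\end{lem}
\begin{proof}
Write $\delta=\delta_j$. A dial has two \emph{rungs}, with targets $a$ and $-a$, for every $a\in\{8,4,2,\dots\}$ with $a\ge300b\delta$. A rung is a set of at most $3b$ calibrators whose estimated total is within $a/10$ of its target. Each rung has its own supply of calibrators.

Given the rungs, we choose $D(t)$ greedily, from the largest scale to the smallest. Suppose the estimated residual $r$ has $|r|\le1.5a$ before scale $a$. If $|r|>0.75a$, use the rung with the sign of $r$. In either case $|r|\le0.75a$ afterwards. The final residual is $O(b\delta)$, and the estimation errors add up to $O(b^2\delta)$. So the precision is $\eta_j$.

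If $a\ge100\nu$, the rung is a single calibrator with base weight $\pm a$. This covers all rungs of level $0$.

Now let $a<100\nu$. Put $\omega=b^2\nu$ and $B=\lceil\log(500b\omega/a)\rceil$, so that $2\le B\le3b$. The supply consists of $b^2$ \emph{batches}. Each batch has $B$ pairs of calibrators, with base weights uniform on $[-\omega,\omega]$. A \emph{transversal} takes one calibrator from each pair of a batch. Let $I$ be the interval of length $a/10$ centered at the target.

We show that a batch has a transversal with value in $I$ with probability at least $1/(7b)$. Each value is uniform on an interval of half-length $\omega'\in[\omega/2,2\omega]$, whose center is within $\nu$ of $0$. Subtracting the centers of a transversal moves $I$ to a subinterval of $[-\omega'/2,\omega'/2]$. A sum of $B-1$ centered values is symmetric, unimodal and bounded by $B\omega'$. So it lies in $[-\omega'/2,\omega'/2]$ with probability at least $1/(2B)$. The sum of all $B$ therefore has density at least $1/(4B\omega')$ on that interval.

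It follows that each transversal $S$ hits $I$ with probability $p_S\ge|I|/(4B\omega')$. For $S'\ne S$, reveal a member of $S'\setminus S$ last. Both hit with probability at most $p_S|I|/(2\omega')\le2Bp_Sp_{S'}$. Thus the number $X$ of hits satisfies $\E X\ge1$ and $\E X^2\le\E X+2B(\E X)^2$. This gives $\Pr[X>0]\ge1/(2B+1)\ge1/(7b)$.

Hence some batch has a hit, except with probability $e^{-b/7}$. The estimated total of a hit is within $a/20+3b\delta<a/10$ of the target. So a search through all transversals, using only the estimates, finds a rung.

The search consists of $b^22^B\le\poly(b)\,\nu/\delta$ iterations of a circuit of size $\poly(b)$. We choose $n$ large enough to hold the program of Lemma~\ref{lem:loop} for this circuit. The coefficients of its polynomial are at most $\poly(b)\,\nu/\delta$. The dials of level $j-1$ give $\tau=20nb^3\delta$. The product of these two bounds is $\poly(b)\,\nu$, which is at most $1$ for large $C_1$. So Lemma~\ref{lem:run} carries out the search. A union bound over the rungs finishes the proof.
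\end{proof}

\subsection{Measuring More Precisely}

The dials are less precise than the estimates from which they were built. We now recover this loss and gain a factor of two. Fix a level $j<b$, and put
\[
\delta=\delta_j,\qquad\eta=b^3\delta,\qquad\Delta=b^5\delta,\qquad\gamma=\delta/b^2,\qquad K=b^{16}.
\]
For each analog player $u$, level $j$ also contains $K$ \emph{seeds}. These are calibrators on $\{u\}$ with base weights uniform on $[0,1]$. Reserve one dial $D$ on $\{u\}$. Let $k_i$ be the multiple of $\Delta$ nearest to the estimate of seed $i$. The $i$th \emph{dither} is the set consisting of seed $i$ and $D(-k_i)$. Let $x_i$ be its value. Only one dither is used at a time.

We maintain the following property of the estimates.
\begin{itemize}
\item[($*$)] The estimate of a calibrator of level $j$ is a function of its own value and of weights outside the levels $j,\dots,b$. Provided the earlier levels succeeded, it is within $\delta_j$ of that value, whatever the value is.
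\end{itemize}
Property ($*$) holds at level $0$. We will verify it for the later levels.

\begin{lem}\label{lem:dither}
Given that the earlier levels and the construction of the dials succeeded, with probability $1-2^{-\Omega(b)}$ every interval $I\subseteq[-\Delta/4,\Delta/4]$ satisfies
\[
\Big|\frac\Delta K\,\#\{i:x_i\in I\}-|I|\Big|\le\gamma .
\]
\end{lem}
\begin{proof}
Condition on all base weights other than those of these $K$ seeds. By ($*$), this fixes the dial $D$ and the success of the earlier steps. Each $x_i$ becomes a function of the value $y_i$ of seed $i$ alone. So the $x_i$ are independent.

Put $e(k)=y(D(-k))+k$, so that $|e(k)|\le\eta$ and $x_i=y_i-k_i+e(k_i)$. We claim that $x_i\in I$ exactly when $y_i\in I+k-e(k)$ for some multiple $k$ of $\Delta$. In one direction take $k=k_i$. In the other, $|\hat y_i-k|\le\Delta/4+\eta+\delta<\Delta/2$, which forces $k_i=k$.

These translates of $I$ lie one in each cell of a grid of spacing $\Delta$. The value $y_i$ is uniform on an interval of length about $1$. Hence $\Pr[x_i\in I]=|I|/\Delta+O(\Delta)$. For large $C_1$, the error is much smaller than $\gamma/\Delta=b^{-7}$.

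By Hoeffding's inequality, the fraction of the $x_i$ in $I$ deviates from its mean by more than $b^{-7}/10$ with probability at most $2e^{-b^2/50}$. Take a union bound over the intervals with endpoints on a grid of spacing at most $\gamma/10$. Every other interval lies between two of these.
\end{proof}

\paragraph{Fine readings.} Write $G=F_u-\theta$. For a setting with $|G|\le\Delta/4$, the controller can find $\#\{i:G+x_i>0\}$ by switching on the dithers one at a time. For two such settings, with values $G$ and $G'$, the counts differ by the number of $x_i$ between $-G$ and $-G'$. By Lemma~\ref{lem:dither}, the controller learns $G-G'$ to within $\gamma$.

\begin{lem}[Refinement]\label{lem:refine}
Suppose the dials of level $j$ have been built and the conclusion of Lemma~\ref{lem:dither} holds for every analog player. Then the controller can compute estimates for level $j+1$ that satisfy ($*$).
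\end{lem}
\begin{proof}
Fix $u$. Let $a_\ell=2^{3-\ell}$ for $\ell=0,\dots,L$, where $L\le2b+4$ is the first index with $a_L\le\eta$. Using separate dials on $\{u\}$, fix sets $P_\ell$, $P'_\ell$ and $Q_\ell$ with targets $a_\ell$, $a_\ell$ and $-a_\ell$. Call these sets \emph{marks}, and let $p_\ell,p'_\ell,q_\ell$ be their values. By \eqref{eq:coarse}, another dial gives a \emph{reference setting} whose value $G_0$ has $|G_0|\le3\eta$. One more dial serves for coarse readings. In all we use at most $7b$ dials.

\emph{Step 1: relating the marks.} Each of the sums
\[
p_\ell+q_\ell,\qquad p'_\ell+q_\ell,\qquad p_{\ell+1}+p'_{\ell+1}+q_\ell
\]
is at most $3\eta$ in absolute value. Adding the corresponding marks to the reference setting and taking a fine reading gives the sum to within $\gamma$. The identity
\[
2p_{\ell+1}-p_\ell=(p_{\ell+1}+p'_{\ell+1}+q_\ell)-(p_\ell+q_\ell)+(p_{\ell+1}+q_{\ell+1})-(p'_{\ell+1}+q_{\ell+1})
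\]
then gives its left side to within $4\gamma$. Put $d_\ell=p_\ell-2^{-\ell}p_0$. Then $d_0=0$ and $d_{\ell+1}=\frac12d_\ell+\frac12(2p_{\ell+1}-p_\ell)$. Inherited errors are halved at each step, so the controller knows every $d_\ell$ to within $4\gamma$. It therefore knows every $q_\ell+2^{-\ell}p_0$ to within $5\gamma$. All these quantities are $O(\eta)$.

\emph{Step 2: measuring in terms of $p_0$.} Consider a setting with $|F_u|\le10$ that does not use these dials or the seeds. A coarse reading gives $t$ with $|G+t|\le2\eta$. Approximate $|t|$ to within $\eta$ by a sum of distinct numbers $a_\ell$. Switch on the corresponding marks $P_\ell$ if $t\ge0$, and the marks $Q_\ell$ otherwise. The resulting value of $G$ is at most $(L+4)\eta\le\Delta/4$ in absolute value. So a fine reading compares it with $G_0$. Together with Step 1, this expresses the original $G-G_0$ as
\begin{equation}\label{eq:meter}
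\alpha p_0+\alpha'\pm O(b\gamma),\qquad\text{with $\alpha,\alpha'$ known, }\ |\alpha|=O(1),\ \ |\alpha'|=O(b\eta).
\end{equation}
By \eqref{eq:field}, the value of a calibrator $c$ on $\{u\}$ is the difference between the fields at $c=1$ and $c=0$. The value of a calibrator $c$ on $\{u,v\}$ is a second difference, over the four settings of $c$ and $v$. The unknown $G_0$ cancels in both cases. So each such value is also obtained in the form \eqref{eq:meter}.

\emph{Step 3: a common unit.} A standard calibrator has value $1\pm\nu$, and $p_0=8\pm\eta$. So its expression \eqref{eq:meter} has $\alpha\ge1/10$. Since $y_{s_2}=1$, measuring $s_2$ at $u_1$ determines the $p_0$ of $u_1$ to within $O(b\gamma)$. Measurements at $u_1$ then give every $y_{s_i}$ to within $O(b\gamma)$. Measuring $s_i$ at $u_i$ now determines the $p_0$ of $u_i$ to within $O(b\gamma)$.

Finally, measure each calibrator of level $j+1$ by Step 2, and round the result to a multiple of $\delta/4$. The error is at most $O(b\gamma)+\delta/8\le\delta/2=\delta_{j+1}$, whatever the calibrator's value. No other calibrator of level $j+1$ or higher is on during this measurement. For a seed, \eqref{eq:field} shows that the outcome depends only on its value and on weights outside those levels. The same holds for every other calibrator, since $\Xi$ is fixed. So ($*$) holds.
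\end{proof}

\subsection{Combining the Levels}

The controller applies Lemmas~\ref{lem:dials} and~\ref{lem:refine} alternately until it has the dials of level $b$. These give $\tau=20nb^3\nu\,2^{-b}$. The program of Lemma~\ref{lem:loop} with the empty circuit and $m=b$ has coefficients at most $\poly(b)\,2^b$. This is at most $1/\tau$ for large $C_1$. The controller runs that program by Lemma~\ref{lem:run}, and the analog players make at least $2^b$ moves. The total failure probability is $2^{-\Omega(b)}$.

We check that the parameters are not chosen circularly. One search involves $O(b^3)$ numbers of $O(b)$ bits each, so $n=\poly(b)$ independently of the number of channels. The total number of calibrators is then $\poly(b)$. The controller's algorithm does $\poly(b)$ work on numbers of $O(b)$ bits, apart from its calls to Lemmas~\ref{lem:compare} and~\ref{lem:run}. It can therefore be unrolled into an acyclic program of size $\poly(b)$. That program does not depend on the random weights, which affect only the initial register contents. Next we choose $\lambda$ and $\Gamma$. None of these exponents depends on $C_1$, which is chosen last.

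\subsection{From a Designated Profile to a Random One}\label{sec:reset}

Let $x^0$ be the designated profile, and call the players introduced so far \emph{old}. Add a player $u_*$ with the term $+u_*$, and add a \emph{reset program}. This program runs the loop of Lemma~\ref{lem:loop} with the empty circuit and $m=\lceil\log b\rceil$. It then waits for $u_*=1$, and changes a register $r$ from $1$ to $0$. There are $R=O(\log b)$ new players. Add to the potential
\[
-\Gamma'\,r\sum_{v\text{ old}}[x_v\ne x^0_v]\;+\;\Gamma''\,\Phi_{\rm reset},
\]
and add the corresponding hyperedges. Here $\Gamma'=\poly(b)$ is at least $10(\|\Psi_0\|+2)$, and $\Gamma''=\poly(b)$ is at least ten times the sum of $1$ and the norm of all the other terms.

Suppose the new players start \emph{properly}, meaning that $u_*=0$ and the reset program is in its initial state with $r=1$. While $r=1$, an old player who disagrees with $x^0$ has gain greater than $2$. An old player who agrees with $x^0$ has negative gain. Under a fair rule, all old players are therefore corrected during the loop. Under the random rule the same holds, except with probability $\poly(b)2^{-b}$. Under the greedy rule they are corrected before $u_*$ moves, because the gain of $u_*$ is less than $2$.

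When $r$ drops to $0$, the old players are at $x^0$. Every monomial that joins an old player to a new one contains $r$, and this includes the monomials of $\Xi$. So all these monomials vanish from then on, and the preceding analysis applies.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Take $b2^R=\poly(b)$ disjoint copies of this game. From a uniformly random profile, some copy starts properly except with probability $e^{-b}$. The first such copy is chosen independently of the weights and the perturbation. A greedy, random or $b$-fair run restricts to a run of the same kind in that copy. So for each fixed $\Xi$ with $\|\Xi\|\le\nu/20$, the dynamics make at least $2^b$ moves with probability $1-2^{-\Omega(b)}$.

Divide the base potential by a fixed upper bound $\poly(b)$ on its norm. Choose $C$ so that the number of players is at most $b^C$ and the permitted perturbation norm is at least $b^{-C}$. Averaging over $\Xi$ shows that some fixed choice of the base weights succeeds with probability $1-2^{-\Omega(b)}$, for all three kinds of rule.
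\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:models}]
Write $\Psi=\sum_{e\in\cH}T_e$, where $T_e$ depends only on the players in $e$ and $|T_e|\le1$. For (i), use the tables $T_e/2$.

For (ii), take for each $e$ and each $a\in\{0,1\}^e$ the clause that is falsified exactly by $a$. Give it weight $(2-T_e(a))/4$. The satisfied weight is a constant plus $\Psi/4$.

For (iii), take a resource for each pair $(e,a)$, and put it in strategy $a_v$ of each player $v\in e$. Its delay at load $i\le|e|$ is $i/8$, with an additional $(2-T_e(a))/8$ when $i=|e|$. For each $e$, the multiset of loads on its resources does not depend on the profile. So Rosenthal's potential \cite{Ros73}, which the players decrease, is a constant minus $\Psi/8$.

In all three cases, changing each parameter by at most $\eps$ adds a polynomial supported on $\cH$ of norm $O(|\cH|\eps)$. The distribution of this polynomial does not depend on $\Psi$. Theorem~\ref{thm:random} therefore applies to uniform noise of small enough inverse-polynomial width. It applies to Gaussian noise after conditioning on the event that every noise variable is within $b$ standard deviations of zero, which has probability $1-2^{-\Omega(b)}$.
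\end{proof}

\end{document}
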